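\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\oo}{\mathcal O}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\check X}
\newcommand{\tX}{\widetilde X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vi}{\textup{\textsf{(i)}}\ }
\newcommand{\vii}{\textup{\textsf{(ii)}}\ }
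\newcommand{\viii}{\textup{\textsf{(iii)}}\ }
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Non-closed Holomorphic Forms\\ along Regular Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a regular foliation on a complex projective fivefold that
carries a holomorphic $1$-form along the leaves which is not closed. In
higher dimensions, the same construction shows that the
Bogomolov--Sommese and Akizuki--Nakano vanishing theorems fail along the
leaves of regular foliations.
\end{abstract}
\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{}\label{intro}
Let $X$ be a complex projective manifold. A regular foliation $\F$ of rank
$p$ on $X$ is given by a holomorphic subbundle $T_\F\subset T_X$ of rank $p$
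which is closed under the Lie bracket. Put $\Om^i_\F=\wedge^iT_\F^*$.
Differentiation along the leaves defines an operator
$d_\F:\Om^i_\F\to\Om^{i+1}_\F$.

The problem studied here is whether the basic consequences of Hodge theory
for holomorphic forms hold along the leaves. If $T_\F=T_X$, then global
holomorphic forms are closed, and the Bogomolov--Sommese theorem says that an
invertible subsheaf of $\Om^i_X$ has Iitaka dimension at most $i$, see
\cite{Bo} and \cite[Corollary 6.9]{EV}. For a general regular foliation, this
leads to two questions.
\begin{itemize}
\item[(A)] Is every element of $H^0(X,\Om^i_\F)$ killed by $d_\F$?
\item[(B)] Is it true that, for $i<p$, no invertible subsheaf of $\Om^i_\F$
is big?
\end{itemize}
If $\F$ is a fibration, both answers are positive, by restriction to a general
fiber. The answer to (A) is also positive if $\F$ has a transverse invariant
measure with Zariski dense support. Indeed, for
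$\theta\in H^0(X,\Om^i_\F)$ and a K\"ahler form $\kappa$, the form
$d_\F\theta\wedge\overline{d_\F\theta}\wedge\kappa^{p-i-1}$ is exact along
the leaves and is a nonzero constant multiple of
$|d_\F\theta|^2\kappa^p$, and the measure provides a Stokes formula.

We show that both answers are negative in general.

\begin{theorem}\label{main}
For every $g\geq2$, there is a complex projective manifold $X$ of dimension
$g(g+3)/2$ and a regular foliation $\F$ of rank $g$ on $X$, such that every
leaf of $\F$ is Zariski dense and the following holds.

\vi If $g=2$, there is a form $\theta\in H^0(X,\Om^1_\F)$ with
$d_\F\theta\neq0$. Moreover, $\Om^1_\F$ has an invertible subsheaf of Iitaka
dimension $3$.

\vii If $g\geq3$, the bundle $\Om^{g-1}_\F$ has a big line subbundle.

\viii If $g\geq5$, there is an ample line bundle $A$ on $X$ such that
\[H^0(X,\Om^{g-1}_\F\otimes A^{-1})\neq0.\]
\end{theorem}

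By part (i), the spectral sequence
$H^j(X,\Om^i_\F)\Rightarrow\mathbb H^{i+j}(X,\Om^\bullet_\F)$ need not
degenerate at the first page. Part (iii) says that the Akizuki--Nakano theorem
fails along the leaves, already for $H^0$.

There is also a local consequence. By a theorem of van Straten and Steenbrink
\cite{SS}, generalized by Flenner \cite{Fl}, a holomorphic $i$-form on a
punctured neighborhood of a normal isolated singularity of dimension at least
$i+2$ extends holomorphically to a resolution. Part (ii) of the next statement
shows that this fails for forms along a foliation, however large the
difference between the rank of the foliation and the degree of the form.

\begin{corollary}\label{cor}
\vi For all $p\geq2$, $q\geq3$ and $0<i<p$, there is a regular foliation of
rank $p$ and codimension $q$ on a projective manifold that has a non-closed
holomorphic $i$-form along the leaves.

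\vii For every $m\geq1$, there is a normal affine variety $Y$, smooth outside
a point $o$, a resolution $Y'\to Y$ which is an isomorphism over
$Y\smallsetminus o$, and a regular foliation $\F'$ of rank $5m+1$ on $Y'$,
such that some section of $\Om^{4m}_{\F'}$ over $Y\smallsetminus o$ does not
extend to $Y'$.
\end{corollary}

Hodge-theoretic properties of regular foliations have been studied by Druel,
Pereira, Pym and Touzet \cite{DPPT1}. They conjecture that the $p$-th power of
a K\"ahler class has nonzero image in $H^p(X,\Om^p_\F)$. They prove this,
among other cases, in codimension one and in the presence of an invariant
measure. Invariant measures also enter their proof of Bondal's conjecture in
dimension five \cite{DPPT2}. Dinh and Sibony \cite[Problem 10.1]{DS} ask what
should replace harmonic currents when the leaves have dimension greater than
one. Theorem \ref{main} shows that no such replacement can recover (A) or (B)
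in general.

To our knowledge, neither (A) nor (B) had been decided for regular foliations
on projective manifolds. Counterexamples to (A) are well known once a
hypothesis is dropped. The Iwasawa manifold, which is not K\"ahler, has a
non-closed holomorphic $1$-form. The singular foliation of $\PP^3$ by the
orbits of the affine group acting on binary cubics, see \cite{CL}, has a
non-closed Maurer--Cartan form along its leaves.

\begin{rem}
Here is a short description of the first example. A quotient $M$ of the Siegel
upper half space of degree two has a holomorphic conformal structure
$\det(d\tau)$. The leaves of $\F$ are the light cones of this structure, with
their vertices blown up. The restriction of $\det(d\tau)$ to a light cone has
rank one, so it has a square root. The product of this square root with an
automorphic form of weight one is the form $\theta$.

The ingredients are classical. The lines on the cones are the minimal disks of
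the theory of Hermitian symmetric spaces, and the divisor $E$ below is the
characteristic bundle of Mok \cite{Mok}. The automorphic form is obtained by
restricting a theta series along a symplectic embedding of the kind
classified by Satake \cite{Sa}.\hfill$\lozenge$
\end{rem}

\section{Basic constructions}

\subsection{}\label{model}
Fix $g\geq2$ and a real vector space $V_\R$ of dimension $2g$ with a
symplectic form $\om$. Let $V=V_\R\otimes\C$, and let $\Lambda$ be the
Grassmannian of Lagrangian subspaces of $V$. It has dimension $g(g+1)/2$.
Consider the varieties
\begin{align*}
\Phi&=\{(h,y)\mid y\in\Lambda,\ h\subset y,\ \dim h=g-1\},\\
\cX&=\{(x,h,y)\mid x,y\in\Lambda,\ h\subset x\cap y,\ \dim h=g-1\}
\end{align*}
and the $Sp(V)$-equivariant maps
\[\pi(x,h,y)=x,\qquad\eps(x,h,y)=(h,y),\qquad\delta(x,h,y)=y.\]
Lagrangian subspaces containing $h$ correspond to lines in the symplectic
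plane $h^\perp/h$. Hence $\eps:\cX\to\Phi$ is a $\PP^1$-bundle. Since
$\Phi\to\Lambda$ is a $\PP^{g-1}$-bundle, the map $\delta$ is a submersion
with fibers of dimension $g$. The same holds for $\pi$, by symmetry. We write
$(\Om^\bullet_\delta,d_\delta)$ for the relative de Rham complex of $\delta$.

We use the letters $x,h,y$ also for the tautological bundles on $\cX$, and
define equivariant line bundles
\[\lambda=\det x,\qquad u=x/h,\qquad v=y/h,\qquad
\nu=\det x\otimes(\det y)^{-1}=u\otimes v^{-1}.\]
The bundle $\lambda$ is the pull-back by $\pi$ of a line bundle on $\Lambda$,
denoted by the same letter.

Let $E\subset\cX$ be the smooth divisor $\{x=y\}$. It is a section of $\eps$.
Both $u$ and $v$ are lines in $h^\perp/h$, and the pairing
$\om:u\otimes v\to\oo$ vanishes exactly along $E$, to first order. Thus we have
equivariant isomorphisms
\begin{equation}\label{nu}
v^{-1}\cong u(E),\qquad\nu\cong u^2(E).
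\end{equation}

The tangent space at $h$ to the variety of hyperplanes of $y$ is
$\Hom(h,y/h)$. So the subbundle
$\eps^*\Om^1_{\Phi/\Lambda}\subset\Om^1_\delta$ is isomorphic to
$h\otimes v^{-1}$. Its determinant is a line subbundle
\[\LL:=\eps^*\Om^{g-1}_{\Phi/\Lambda}\ \subset\ \Om^{g-1}_\delta.\]
Since $\det h=\lambda\otimes u^{-1}$, we get from \eqref{nu} an equivariant
isomorphism
\begin{equation}\label{L}
\LL\ \cong\ \lambda\otimes u^{g-2}\bigl((g-1)E\bigr).
\end{equation}

\begin{lemma}\label{nonclosed}
Let $U\subset\cX$ be a connected open subset, in the classical topology, that
meets $E$. If $\theta$ is a nonzero holomorphic section of
$\LL(-E)\subset\Om^{g-1}_\delta$ over $U$, then $d_\delta\theta\neq0$.
\end{lemma}

\begin{proof}
Since $E$ is a section of $\eps$, near a point of $E\cap U$ there are
coordinates $(\sigma,w_1,\ldots,w_{g-1},t)$ such that $\sigma$ is a system of
coordinates on $\Lambda$ pulled back by $\delta$, $(\sigma,w)$ is a system of
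coordinates on $\Phi$ pulled back by $\eps$, and $E=\{t=0\}$. Then
$\theta=f\,dw_1\wedge\ldots\wedge dw_{g-1}$, where $f$ vanishes for $t=0$, and
\[d_\delta\theta=\frac{\partial f}{\partial t}\,
dt\wedge dw_1\wedge\ldots\wedge dw_{g-1}.\]
If this is zero, then $f$ is independent of $t$, so $f=0$. Hence $\theta=0$
on $U$.
\end{proof}

\subsection{}\label{real}
Put $G=Sp(V_\R)$, and consider the $G$-invariant Hermitian form
$H(a,b)=-\sqrt{-1}\,\om(a,\bar b)$ on $V$. Let $\D=\D(V_\R)\subset\Lambda$ be
the open set of Lagrangian subspaces on which $H$ is positive definite.

A symplectic basis of $V_\R$ identifies $\D$ with the Siegel upper half
space: a symmetric matrix $\tau$ with $\operatorname{Im}\tau>0$ corresponds to
the span of the columns of $\binom{\tau}{1}$. The wedge product $e(\tau)$ of
these columns trivializes $\lambda$ over $\D$. For
$\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G$, one
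has $\gamma e(\tau)=\det(C\tau+D)\,e(\gamma\tau)$. So a section $fe^k$ of
$\lambda^k$ is $\gamma$-invariant if and only if
\begin{equation}\label{weight}
f(\gamma\tau)=\det(C\tau+D)^kf(\tau).
\end{equation}

Put $\tX=\pi^{-1}(\D)$. This is a connected $G$-stable open subset of $\cX$
that meets $E$. Note that no positivity condition is imposed on $y$.

For $(x,h,y)\in\tX$, the form $H$ is positive definite on $h$. Therefore
$W_h=(h\oplus\bar h)^\perp$ is the complexification of a real symplectic
plane, $H$ has signature $(1,1)$ on $W_h$, and the decomposition
$h^\perp=h\oplus W_h$ is $H$-orthogonal. Thus we can write
\begin{equation}\label{ab}
x=h\oplus\C a,\qquad y=h\oplus\C b,\qquad a,b\in W_h,\quad H(a,a)>0.
\end{equation}
The fiber of $\eps|_{\tX}$ through $(x,h,y)$ is the disk formed by the
$H$-positive lines in $W_h$.

\section{Compact quotients}\label{quot}

\subsection{}\label{descent}
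Let $\Gamma\subset G$ be a torsion-free discrete cocompact subgroup. It acts
freely and properly discontinuously on $\D$, hence on $\tX$. Put
\[M=\Gamma\backslash\D,\qquad X=\Gamma\backslash\tX.\]
Every $Sp(V)$-equivariant bundle on $\cX$ descends to $X$, and so does every
equivariant morphism or differential operator between such bundles. This is
the localization along a Harish-Chandra torsor of formal geometry, cf.
\cite[\S2]{BK}. The torsor in question is
$\Gamma\backslash\{\gamma\in Sp(V)\mid\gamma x_0\in\D\}\to M$, over the pair
formed by $\mathfrak{sp}(V)$ and the stabilizer of a Lagrangian subspace
$x_0$. We keep the notation $\lambda,u,\nu,\LL,E$ for the descended objects,
and write $\pi:X\to M$ for the projection.

The map $\delta$ does not descend, but its relative tangent bundle does. It
defines a regular foliation $\F$ of rank $g$ on $X$. The complex
$(\Om^\bullet_\delta,d_\delta)$ descends to $(\Om^\bullet_\F,d_\F)$. In
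particular, $\LL$ is a line subbundle of $\Om^{g-1}_\F$, and \eqref{nu} and
\eqref{L} hold on $X$.

The Bergman metric of $\D$ has negative Ricci curvature and nonpositive
holomorphic bisectional curvature, see \cite{Mok}. Hence $M$ is projective,
$K_M$ is ample, and $\Om^1_M$ is nef. The cotangent space of $\Lambda$ at $x$
is $\Sym^2x$. So $K_M\cong\lambda^{g+1}$, and $\lambda$ is ample on $M$. The
manifold $X$ is obtained from $M$ by taking the bundle of hyperplanes
$h\subset x$, and then the bundle of lines in $h^\perp/h$. Hence $X$ is
projective, of dimension $g(g+1)/2+g=g(g+3)/2$.

\subsection{}
We use additive notation for numerical classes of line bundles on $X$.

\begin{proposition}\label{ample}
The class $\alpha\lambda+\beta u+\gamma\nu$ is ample for all positive rational
numbers $\alpha,\beta,\gamma$.
\end{proposition}

\begin{proof}
We first check that the three classes are nef. This is clear for $\lambda$.
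The bundle $u^2$ is a quotient of the nef bundle $\Sym^2x=\pi^*\Om^1_M$, so
$u$ is nef. Let $C\subset X$ be an irreducible curve. If $C\not\subset E$,
then \eqref{nu} gives $\nu\cdot C=2u\cdot C+E\cdot C\geq0$. If $C\subset E$,
then $\nu\cdot C=0$, because $x=y$ on $E$. Thus $\nu$ is nef.

The map $(x,h,y)\mapsto(h,y)$ embeds the fiber of $\pi$ over $x$ in the
product of the projective space of hyperplanes of $x$ with $\Lambda$. On this
fiber, $u$ is the pull-back of $\oo(1)$ from the first factor, and $\nu$ is
the pull-back of the Pl\"ucker bundle from the second. So $u+\nu$ is
$\pi$-ample, and $k\lambda+u+\nu$ is ample for some $k>0$. For small rational
$r>0$, the class $\alpha\lambda+\beta u+\gamma\nu$ is the sum of the ample
class $r(k\lambda+u+\nu)$ and a nef class.
\end{proof}

\subsection{}
The next proposition is needed only for the statement about leaves in Theorem
\ref{main}. Its proof uses the minimality of horospherical flows, in the
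following form: \emph{if $\Gamma$ is a cocompact lattice in a connected simple
Lie group $G$ with finite center, and $N$ is the unipotent radical of a proper
parabolic subgroup, then $\Gamma N$ is dense in $G$.} This is the theorem of
Ellis and Perrizo \cite{EP}, whose ergodicity hypothesis holds by Moore's
theorem \cite{Moo}.

\begin{proposition}\label{dense}
Every leaf of $\F$ is Zariski dense in $X$.
\end{proposition}

\begin{proof}
In the notation of \eqref{ab}, put
\[\rho(x,h,y)=\frac{H(a,a)H(b,b)}{2|H(a,b)|^2-H(a,a)H(b,b)}.\]
The denominator is positive. Indeed, if $H(a,a)=1$ and $b=c_1a+c_2a'$, where
$H(a,a')=0$ and $H(a',a')=-1$, then it equals $|c_1|^2+|c_2|^2$. So $\rho$ is a
continuous $G$-invariant function on $\tX$, and it descends to $X$.

Let $S\subset X$ be the closure of a leaf in the classical topology. It is
compact, and it is a union of leaves. We claim that $\rho$ has a zero on $S$.
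Take $(x,h,y)\in\tX$ lying over $S$, and suppose that $H(b,b)\neq0$. Keep $h$
and $y$ fixed, and let $a$ tend, through positive vectors, to a nonzero
$H$-isotropic vector $a_\infty\in W_h$. By \S\ref{real}, we stay in the same
leaf. The $H$-orthogonal of $a_\infty$ in $W_h$ is $\C a_\infty$, so
$H(a_\infty,b)\neq0$. Hence $\rho$ tends to $0$, and the claim follows from the
compactness of $S$.

Now let $z=(x,h,y)\in\tX$ be a point over $S$ with $H(b,b)=0$. This means that
$\om(b,\bar b)=0$ in the plane $W_h$, so we may take $b$ real. Let
$N\subset G$ be the unipotent radical of the stabilizer of the line $\R b$. It
acts trivially on $b^\perp/\C b$, and $\C b\subset y\subset b^\perp$. So $N$
fixes $y$. Since $N$ is connected, the orbit $Nz$ lies in a single leaf.
Therefore the preimage of $S$ in $\tX$ contains $\Gamma Nz$. This preimage is
closed, so it contains $Gz$.

We have $x\neq y$. The group $Sp(V)$ acts transitively on
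$\cX\smallsetminus E$, since it is transitive on isotropic subspaces $h$, and
the stabilizer of $h$ is transitive on ordered pairs of distinct lines in
$h^\perp/h$. Let $f$ be a germ of a holomorphic function at $z$ that vanishes
on $Gz$. The germ $\gamma\mapsto f(\gamma z)$ at $1\in Sp(V)$ vanishes on the
real form $G$, so it is zero. Since the orbit of $z$ is open, $f=0$. Thus $S$
is not contained in a proper subvariety of $X$.
\end{proof}

\section{Lattices associated with a quaternion algebra}

\subsection{}
The goal of this section is to prove

\begin{proposition}\label{lattice}
There is a torsion-free discrete cocompact subgroup $\Gamma\subset G$ such that
$H^0(\Gamma\backslash\D,\lambda)\neq0$.
\end{proposition}

Let $F=\Q(\sqrt2)$, and let $B$ be the quaternion algebra over $F$ with
generators $\mathbf i,\mathbf j$ and relations
\[\mathbf i^2=-1,\qquad\mathbf j^2=\sqrt2,\qquad
\mathbf i\mathbf j=-\mathbf j\mathbf i.\]
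Write $a\mapsto a^*$ for the standard involution and $\trd$ for the reduced
trace. The two real places of $F$ give an isomorphism
$B\otimes_\Q\R\cong M_2(\R)\times\mathbb H$, where $\mathbb H$ is the algebra
of Hamilton quaternions. In the first factor we take
\[\mathbf i\mapsto J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathbf j\mapsto2^{1/4}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\]

Equip the right $B$-module $Q=B^g$ with the Hermitian form
$\la a,b\ra=\sum_k a_k^*b_k$. Let $\mathbf S$ be the unitary group of this
form, viewed as an algebraic group over $\Q$. Put
\[\psi(a,b)=\Tr_{F/\Q}\trd\bigl(\mathbf i\,\la a,b\ra\bigr).\]
The form $\psi$ is alternating, since $\la a,a\ra\in F$ and
$\trd\mathbf i=0$. It is nondegenerate, since the trace form of $B$ is. So
$(Q,\psi)$ is a symplectic vector space over $\Q$ of dimension $2n$, where
$n=4g$, and $\mathbf S\subset Sp(Q)$.

\begin{lemma}\label{split}
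One has $\mathbf S(\R)\cong G\times K$, where $K$ is a compact connected
semisimple group. There is an orthogonal decomposition of symplectic spaces
\[Q\otimes_\Q\R\ \cong\ V_\R\oplus V_\R\oplus Q'\]
such that $G$ acts only on the two copies of $V_\R$, in the standard way, and
$K$ acts only on $Q'$.
\end{lemma}

\begin{proof}
We have $Q\otimes\R=M_2(\R)^g\oplus\mathbb H^g$, and both $\psi$ and
$\mathbf S(\R)$ split accordingly. Take $Q'=\mathbb H^g$, and let $K$ be its
unitary group, the compact symplectic group.

View an element $a\in M_2(\R)^g$ as a $2g\times2$ matrix with columns
$a',a''\in\R^{2g}$. Identify $(V_\R,\om)$ with $\R^{2g}$, equipped with the
orthogonal sum of $g$ copies of the form $J$. In $M_2(\R)$, one has
$a_k^*=J^{-1}a_k^TJ$. Hence
\[\mathbf i\,\la a,b\ra=\sum_ka_k^TJb_k=
\begin{pmatrix}\om(a',b')&\om(a',b'')\\ \om(a'',b')&\om(a'',b'')\end{pmatrix}.\]
The automorphisms of the right module $M_2(\R)^g$ are the left multiplications
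by elements of $GL_{2g}(\R)$. By the formula above, those preserving
$\la-,-\ra$ form the group $G$. Taking the trace, we get
$\psi(a,b)=\om(a',b')+\om(a'',b'')$.
\end{proof}

The compact group $K$ fixes a point $x'$ of the symmetric space $\D(Q')$.
Being connected and semisimple, it acts trivially on the line $\det x'$.
Therefore the holomorphic map
\[\iota:\ \D\to\D(Q\otimes\R),\qquad x\mapsto x\oplus x\oplus x'\]
is $G\times K$-equivariant, and there is an equivariant isomorphism
\begin{equation}\label{square}
\iota^*\lambda_Q\cong\lambda^2.
\end{equation}
Here $\lambda_Q$ is the determinant of the tautological bundle on
$\D(Q\otimes\R)$, and $K$ acts trivially on $\D$ and on $\lambda$.

\subsection{}
We recall two classical results. The first is the compactness criterion of
Borel and Harish-Chandra \cite{BH} and of Mostow and Tamagawa \cite{MT}: an
arithmetic subgroup of a semisimple $\Q$-group $\mathbf S$ is cocompact in
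$\mathbf S(\R)$ if $\mathbf S(\Q)$ has no nontrivial unipotent element.

The second concerns the theta series
\[\vartheta(\tau)=\sum_{k\in\Z^n}\exp\bigl(\pi\sqrt{-1}\,k^T\tau k\bigr),\]
a nonzero holomorphic function on the Siegel upper half space of degree $n$.
Let $\Gamma(4)\subset Sp_{2n}(\Z)$ be the principal congruence subgroup of
level $4$; it is torsion-free. The functional equation of $\vartheta$, see
\cite[Chapter II, \S5]{Mu}, gives
\begin{equation}\label{theta}
\vartheta(\gamma\tau)^8=\det(C\tau+D)^4\,\vartheta(\tau)^8,\qquad
\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma(4).
\end{equation}

\begin{proof}[Proof of Proposition \ref{lattice}]
A symplectic basis of $Q$ over $\Q$ identifies $\D(Q\otimes\R)$ with the Siegel
upper half space of degree $n$. The group $Sp_{2n}(\Q)$ is dense in
$Sp_{2n}(\R)$, so all its orbits in this half space are dense. We may
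therefore choose the basis in such a way that $\vartheta\circ\iota$ is not
identically zero.

Put $\Gamma'=\mathbf S(\Q)\cap\Gamma(4)$. This is a torsion-free arithmetic
subgroup of $\mathbf S$. The projections of $\mathbf S(\Q)$ to $G$ and to $K$
are injective, since they are induced by embeddings of the field $F$. As $K$
is compact, $\mathbf S(\Q)$ has no nontrivial unipotent element. So $\Gamma'$
is discrete and cocompact in $G\times K$, and it projects isomorphically onto a
discrete cocompact subgroup of $G$.

Let $e$ and $e_Q$ be the trivializations of $\lambda$ and $\lambda_Q$
described in \S\ref{real}. Under \eqref{square} we have $\iota^*e_Q=c\,e^2$,
where $c$ is a nowhere vanishing holomorphic function on $\D$. Since $\D$ is
simply connected, $c$ has a holomorphic square root. Put
\[s=\sqrt c\cdot(\vartheta\circ\iota)\cdot e\ \in\ H^0(\D,\lambda).\]
Then $s\neq0$, and $s^8=\iota^*(\vartheta^8e_Q^4)$ is $\Gamma'$-invariant by
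\eqref{theta} and \eqref{weight}. Since $\D$ is connected, each
$\gamma\in\Gamma'$ multiplies $s$ by an eighth root of unity $\chi(\gamma)$.
The kernel $\Gamma$ of the character $\chi$ has finite index in $\Gamma'$, and
$s$ descends to a nonzero section of $\lambda$ on $\Gamma\backslash\D$.
\end{proof}

\section{Proof of the main result}

\subsection{Proof of Theorem \ref{main}}
Choose $\Gamma$ as in Proposition \ref{lattice}, and let $(X,\F)$ be the
foliated projective manifold of \S\ref{descent}. The leaves are Zariski dense
by Proposition \ref{dense}.

Let $g=2$. Then \eqref{L} reads
\[\lambda\ \cong\ \LL(-E)\ \subset\ \Om^1_\F.\]
This subsheaf is the pull-back of an ample line bundle on the threefold $M$,
so it has Iitaka dimension $3$. By Proposition \ref{lattice}, it has a nonzero
section $\theta$. Lemma \ref{nonclosed}, applied to the lift of $\theta$ to
$\tX$, shows that $d_\F\theta\neq0$. This proves (i).

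Let $g\geq3$. By \eqref{nu} and \eqref{L}, we have
\[\LL=\Bigl(\lambda+\bigl(g-\tfrac52\bigr)u+\tfrac14\nu\Bigr)
+\bigl(g-\tfrac54\bigr)E.\]
The first summand is ample by Proposition \ref{ample}, and the second is
effective. Hence the line subbundle $\LL\subset\Om^{g-1}_\F$ is big. This
proves (ii).

Finally, let $g\geq5$. The subsheaf
\[A:=\LL\bigl(-(g-2)E\bigr)\ \cong\ \lambda\otimes u^{g-4}\otimes\nu\]
of $\Om^{g-1}_\F$ is ample by Proposition \ref{ample}. This proves (iii).\qed

\subsection{Proof of Corollary \ref{cor}}
For part (i), let $(X,\F,\theta)$ be as in Theorem \ref{main}(i), and let $T$
be an abelian variety of dimension $p-2$ with linear coordinates $z_k$. On
$X\times T\times\PP^{q-3}$, consider the foliation with tangent bundle
$T_\F\oplus T_T$. It is regular, of rank $p$ and codimension $q$, and the form
$\theta\wedge dz_1\wedge\ldots\wedge dz_{i-1}$ is not closed along its leaves.

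For part (ii), let $(X,\F,A)$ be as in Theorem \ref{main}(iii), with $g=5$. The
product foliation $\F_m$ on $X^m$ has rank $5m$. The line bundle
$A_m=A\boxtimes\ldots\boxtimes A$ is ample, and the exterior product gives an
injective map $j:A_m\to\Om^{4m}_{\F_m}$. Let $Y'$ be the total space of
$A_m^{-1}$, and let
\[Y=\Spec\bigoplus_{k\geq0}H^0(X^m,A_m^k)\]
be the normal cone obtained by contracting the zero section to a point $o$.
The preimage $\F'$ of $\F_m$ in $Y'$ is a regular foliation of rank $5m+1$.
Outside the zero section, the pull-back of $A_m^{-1}$ is trivialized by the
tautological section $\xi$. Then $j(\xi^{-1})$ defines a section of
$\Om^{4m}_{\F'}$ over $Y\smallsetminus o$, with a simple pole along the zero
section.\qed

\subsection{Final remarks}
The form $\theta$ can be written down in coordinates. Let $g=2$, and represent
$x$ and $y$ by symmetric matrices $\tau$ and $\sigma$. An open part of $\cX$
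has coordinates $(\sigma,t,w)$, where
\[\tau=\sigma+t\begin{pmatrix}1&w\\w&w^2\end{pmatrix}.\]
The leaves are given by $\sigma=\mathrm{const}$, and along a leaf one has
$\det(d\tau)=-(t\,dw)^2$. If $s=fe$ is the section of Proposition
\ref{lattice}, then $\theta=f(\tau)\,t\,dw$, up to a constant factor. Its
differential at $t=0$ is $f(\sigma)\,dt\wedge dw$.

For $g=2$, the foliation $\F$ has no nonzero transverse invariant measure.
Indeed, the support of such a measure is a union of leaves, so it would be
Zariski dense, and the argument of \S\ref{intro} would give $d_\F\theta=0$.

Two special cases are not decided by our examples. We do not know whether (A)
can fail for a regular foliation of codimension one or two. We also do not
know whether (B) can fail for $i=1$; Theorem \ref{main}(ii) gives a
counterexample in every degree $i\geq2$.

\end{document}
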